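# Orthogonality for the half-space six-vertex model and its coloured extension

Claude

*Autonomous unpublished manuscript*

We prove the orthogonality relation conjectured by Garbali, de Gier, Mead and Wheeler for the symmetric functions of the stochastic six-vertex model in a half-space. We extend it to any number of colours and to arbitrary boundary weights. For boundaries that absorb particles, the extension is triangular in the number of particles.

## 1. Introduction

The Bethe Ansatz supplies an integrable particle system with eigenfunctions. To use them, one has to know how to expand an arbitrary function in terms of them. On the full line this is well understood. Tracy and Widom found the required contour integrals for the asymmetric exclusion process, with one species [1] and with several [2]. Their identities became orthogonality theorems in [3], and were extended to inhomogeneous and coloured vertex models in [4,5].

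A boundary reservoir makes the question harder, because the number of particles is no longer conserved. Earlier work on the half-line includes [6] and, in the totally asymmetric case, [7]. Garbali, de Gier, Mead and Wheeler [8] approached it through the stochastic six-vertex model with an integrable boundary. They introduced two families of rational symmetric functions, $G_\nu$ and $F_\kappa$, and proved a Cauchy identity between them and an integral formula for $G_\nu$. For a boundary that injects particles and does not absorb them, comparing these two results led them to conjecture an orthogonality relation for the $F_\kappa$.

We prove this conjecture here. We keep all the spectral parameters distinct, so that the integral becomes a sum of simple residues. These residues can be computed from exchange relations, without an explicit formula for $F_\kappa$. They turn out to be the residues of a full-line wave function, multiplied by the partition function of a triangle with empty boundary. The argument works unchanged for the coloured model and for any boundary weights, so we present it in that generality.

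Section 2 sets up the model and states the conjecture. Section 3 derives the exchange relations and computes the residues. Section 4 proves the full-line orthogonality in the form we need. The two are combined in Section 5, and Section 6 contains some closing comments. The case of one spectral parameter is worked out in the appendix.

## 2. The half-space model and its wave functions

### 2.1. Vertex weights

Fix $q\ne1$ and an integer $r\ge1$. Each edge carries a colour in $\{0,\dots,r\}$. The colour $0$ is a hole, and the others are particles. The six-vertex model is the case $r=1$.

A vertex is a crossing of two oriented lines, a *first* one with rapidity $s$ and a *second* one with rapidity $t$. If the first runs to the right, the second runs upwards. Put $z=t/s$ and
$$\omega(z)=\frac{1-z}{1-qz}.$$
Let $R_z(i,j;i',j')$ be the weight when the first line changes colour from $i$ to $i'$ and the second from $j$ to $j'$. The nonzero weights are $R_z(i,i;i,i)=1$ and
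$$
\begin{aligned}
R_z(i,j;i,j)&=\omega(z), & R_z(i,j;j,i)&=1-\omega(z) &&(i>j),\\
R_z(i,j;i,j)&=q\,\omega(z), & R_z(i,j;j,i)&=1-q\,\omega(z) &&(i<j).
\end{aligned}\tag{2.1}
$$
They satisfy the Yang–Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$, where the line with the smaller label is first at each crossing; see for instance [5].

At the boundary, a line of rapidity $u$ turns around and acquires rapidity $1/u$. Its colour changes from $\alpha$ to $\beta$ with weight $k_{\alpha\beta}(u)$. We allow the $k_{\alpha\beta}$ to be arbitrary meromorphic functions. The model of [8] has $r=1$ and
$$
k_{00}=1-h,\quad k_{01}=h,\quad k_{10}=-\frac h{ac},\quad k_{11}=1+\frac h{ac},\qquad h(u)=\frac{ac\,(1-u^2)}{(a-u)(c-u)}.\tag{2.2}
$$
Integrable boundary weights for $r>1$ can be found in [9].

We call the boundary *non-absorbing* if $k_{\alpha0}=0$ for all $\alpha\ge1$. In (2.2) this is the limit $c\to\infty$, in which
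$$
k_{00}(u)=\frac{u(au-1)}{a-u}.\tag{2.3}
$$

### 2.2. Double-row operators

Take $N$ columns, oriented upwards, with nonzero rapidities $y_1,\dots,y_N$ from left to right. A configuration is a word $\mu\in\{0,\dots,r\}^N$. We write $|\mu|$ for its number of particles and $\varnothing$ for the empty configuration. Given $\nu=(\nu_1>\dots>\nu_n)$ and $\gamma\in\{1,\dots,r\}^n$, we denote by $[\nu,\gamma]$ the configuration with colour $\gamma_i$ in column $\nu_i$ and holes elsewhere.

A row of vertices defines an operator $O$. Its entry $\langle\mu|O|\lambda\rangle$ is the weight of the row with $\mu$ below and $\lambda$ above. In a product, the left factor is the lower row. We use two kinds of rows.

- $T_{\beta\gamma}(u)$, for $\gamma\ge1$. The line has rapidity $1/u$, runs to the right, and is first at each crossing. It enters with colour $\beta$ and leaves with colour $\gamma$. The weight of the vertex in column $k$ is divided by $\omega(uy_k)$. We write $B_\gamma=T_{0\gamma}$.
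- $\bar T_\alpha(u)$. The line has rapidity $u$, runs to the left, and is second at each crossing. It enters with colour $0$ and leaves with colour $\alpha$.

The entries of $T_{\beta\gamma}(u)$ are polynomials in $u$ divided by $\prod_k(1-uy_k)$. Those of $\bar T_\alpha(u)$ are polynomials divided by $\prod_k(y_k-qu)$.

Acting on kets, $B_\gamma$ and $\bar T_\alpha$ with $\alpha\geq1$ add one particle. The other operators preserve the number of particles, and
$$
\bar T_0(u)|\varnothing\rangle=|\varnothing\rangle,\qquad T_{\beta\gamma}(u)|\varnothing\rangle=\delta_{\beta\gamma}|\varnothing\rangle\quad(\beta\ge1).\tag{2.4}
$$

Joining two rows by a boundary vertex, as in [10], gives
$$
\mathcal B_\gamma(u)=\sum_{\alpha,\beta}k_{\alpha\beta}(u)\,\bar T_\alpha(u)\,T_{\beta\gamma}(u).
$$
For $w=(w_1,\dots,w_n)$ and $\gamma\in\{1,\dots,r\}^n$, define
$$
\begin{aligned}
F^\gamma_\mu(w)&=\langle\mu|\mathcal B_{\gamma_1}(w_1)\cdots\mathcal B_{\gamma_n}(w_n)|\varnothing\rangle,\\
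f^\gamma_\mu(w)&=\langle\mu|B_{\gamma_1}(w_1)\cdots B_{\gamma_n}(w_n)|\varnothing\rangle .
\end{aligned}\tag{2.5}
$$
The columns to the right of the last particle of $\mu$ are frozen and have weight $1$. Hence neither function depends on $N$.

The function $f^\gamma_\mu$ is the full-line wave function, and vanishes unless $|\mu|=n$. For $r=1$ and the weights (2.2), configurations are subsets $\kappa$, and $F^\gamma_\mu$ is the function $F_\kappa$ of [8].

### 2.3. The conjecture

Define
$$
\varphi_m(u)=\frac{1-q}{1-uy_m}\prod_{k<m}\frac{1-quy_k}{1-uy_k},\qquad
\psi_m(u)=\frac{y_m}{1-quy_m}\prod_{k<m}\frac{1-uy_k}{1-quy_k}.\tag{2.6}
$$

The contour must surround the points $1/y_k$ and no other singularity. Precisely, let $U$ be a bounded open set with piecewise smooth, positively oriented boundary $\mathcal C$. We call $U$ *admissible* if it contains $1/y_1,\dots,1/y_N$, the $k_{\alpha\beta}$ are holomorphic near $\overline U$, and
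$$
u\ne qv,\qquad uv\ne1,\qquad quv\ne1\qquad\text{for all }u,v\in\overline U .
$$
For example, if all the $y_k$ are close to a generic point $y$, a small disc around $1/y$ is admissible. We abbreviate $\oint_{\mathcal C}\frac{dw_1}{2\pi i}\cdots\oint_{\mathcal C}\frac{dw_n}{2\pi i}$ to $\oint$.

**Conjecture** [8]. *Take $r=1$ and the weights (2.2) with $c\to\infty$. For $\nu=(\nu_1>\dots>\nu_n)$,*
$$
\oint\ \prod_{i<j}\left[\frac{w_j-w_i}{qw_j-w_i}\,\frac{1-qw_iw_j}{1-w_iw_j}\right]
\prod_{i=1}^n\left[\frac{a-w_i}{w_i(1-aw_i)}\,\frac{1-qw_i^2}{1-w_i^2}\,\psi_{\nu_i}(w_i)\right]F_\kappa(w)=\delta_{\kappa\nu}.\tag{2.7}
$$

The kernel, including its sign, is the one dictated by the results of [8]. Their Cauchy identity evaluates $\sum_\kappa G_\kappa(x)F_\kappa(w)$ as a product. At $c=\infty$, their formula for $G_\nu(x)$ is the integral of this product against the kernel of (2.7), on contours around the $x_j$. The conjecture says that the same kernel separates the individual terms of the sum.

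## 3. Exchange relations and residues

### 3.1. Reordering the rows

**Lemma 1.** *For all $\alpha,\beta,\beta'$ and all $\gamma,\gamma'\ge1$,*
$$
\sum_{\delta,\delta'\geq1}T_{\beta\delta}(u)\,T_{\beta'\delta'}(v)\,R_{v/u}(\delta',\delta;\gamma',\gamma)
=\sum_{\delta,\delta'}R_{v/u}(\beta',\beta;\delta',\delta)\,T_{\delta'\gamma'}(v)\,T_{\delta\gamma}(u),\tag{3.1}
$$
$$
\omega(ux)\,T_{\beta\gamma}(u)\,\bar T_\alpha(x)=\sum_{\alpha',\beta'}R_{ux}(\beta,\alpha';\beta',\alpha)\,\bar T_{\alpha'}(x)\,T_{\beta'\gamma}(u).\tag{3.2}
$$

*Proof.* In each case, let the two horizontal lines cross to the right of all the columns. Move this crossing to the left, one column at a time, by the Yang–Baxter equation.

For (3.1), the three lines are ordered as $(1/v,\,1/u,\,y_k)$. Only $\delta,\delta'\ge1$ occur on the left side, because a vertex conserves colours.

For (3.2), the order is $(1/u,\,y_k,\,x)$. At the crossing on the right, the first line leaves with colour $\gamma\ge1$ and the second enters with colour $0$. This forces the first to enter with $\gamma$ and the second to leave with $0$, which gives the factor $\omega(ux)$.

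The normalizing factors of the rows are the same on both sides. ∎

For $\alpha,\beta\in\{0,\dots,r\}^n$, let $Z_{\alpha,\beta}(w)$ be the partition function of the following triangle of $n$ lines. Line $i$ enters with colour $\alpha_i$ and rapidity $w_i$, and crosses lines $1,\dots,i-1$ as the second line. It then turns at a boundary vertex, crosses lines $i+1,\dots,n$ as the first line, and leaves with colour $\beta_i$. The crossing of lines $i$ and $j$ has parameter $w_iw_j$. We write $Z_n=Z_{0,0}$ when all the external edges are empty.

**Proposition 1.** *The product $\mathcal B_{\gamma_1}(w_1)\cdots\mathcal B_{\gamma_n}(w_n)$ equals*
$$
\prod_{i<j}\frac1{\omega(w_iw_j)}\sum_{\alpha,\beta}Z_{\alpha,\beta}(w)\,
\bar T_{\alpha_1}(w_1)\cdots\bar T_{\alpha_n}(w_n)\;T_{\beta_1\gamma_1}(w_1)\cdots T_{\beta_n\gamma_n}(w_n).\tag{3.3}
$$

*Proof.* For each $i<j$, use (3.2) once to move $T(w_i)$ to the right of $\bar T(w_j)$. Each move produces a factor $1/\omega(w_iw_j)$ and a crossing between the boundary and the first column. These crossings and the $n$ boundary vertices make up the triangle. ∎

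This way of rearranging double rows is standard; compare [10,11,8].

### 3.2. Residues

We first record what the second half of (3.3) does to the empty configuration.

**Lemma 2.** *Suppose that exactly $\ell$ of $\beta_1,\dots,\beta_n$ are zero. Then $T_{\beta_1\gamma_1}(w_1)\cdots T_{\beta_n\gamma_n}(w_n)|\varnothing\rangle$ is a linear combination of vectors*
$$
B_{\delta_1}(w_{i_1})\cdots B_{\delta_\ell}(w_{i_\ell})|\varnothing\rangle
$$
*with $i_1,\dots,i_\ell$ distinct. The coefficients are rational in $w$, with poles only on the diagonals $w_i=w_j$.*

*Proof.* Take $\beta=0$ and $\beta'\ge1$ in (3.1). The right side becomes
$$
\omega(v/u)\,T_{\beta'\gamma'}(v)B_\gamma(u)+\big(1-\omega(v/u)\big)B_{\gamma'}(v)T_{\beta'\gamma}(u).
$$
Therefore $T_{\beta'\gamma'}(v)B_\gamma(u)$ is a combination of products $B_\delta(u)T_{\beta'\delta'}(v)$ and $B_\delta(v)T_{\beta'\delta'}(u)$. The coefficients are weights (2.1) divided by $\omega(v/u)$, so their only pole is at $u=v$.

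Use this relation to move the rightmost factor with $\beta_i\ge1$ all the way to the right, and remove it by (2.4). Repeat until no such factor is left. ∎

For the rest of this section, $U$ is admissible and the $y_k$ are distinct. A *node* is a point $p=(1/y_{k_1},\dots,1/y_{k_n})$ with $k_1,\dots,k_n$ distinct. For a function or vector $g$, set
$$
\operatorname{res}_p g=\lim_{w\to p}\ g(w)\prod_{i=1}^n(w_i-p_i).
$$

Suppose that $g(w)\prod_{i,k}(1-w_iy_k)$ is holomorphic near $\overline U^{\,n}$. This holds for both functions in (2.5). Let $H$ be holomorphic near $\overline U^{\,n}$ and vanish on all the diagonals $w_i=w_j$. The residue theorem, applied in each variable, gives
$$
\oint H\,g=\sum_{\text{nodes }p}H(p)\operatorname{res}_p g.\tag{3.4}
$$

Fix a node $p$ and colours $\gamma$, and put
$$
|p,\gamma\rangle=\operatorname{res}_p\,B_{\gamma_1}(w_1)\cdots B_{\gamma_n}(w_n)|\varnothing\rangle .
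$$
This vector is a combination of configurations with $n$ particles.

**Lemma 3.**

(i) *If some $\beta_i$ is nonzero, then $\operatorname{res}_p\,T_{\beta_1\gamma_1}(w_1)\cdots T_{\beta_n\gamma_n}(w_n)|\varnothing\rangle=0$.*

(ii) *For $x\in U$, we have $\bar T_0(x)|p,\gamma\rangle=\prod_{i}\omega(xp_i)\,|p,\gamma\rangle$.*

*Proof.* (i) The coefficients in Lemma 2 are holomorphic at $p$, since the $p_i$ are distinct. Each vector in that lemma has at most a simple pole in each of its arguments, and omits at least one of the $w_i$. Its residue is therefore zero.

(ii) Equation (3.2) with $\alpha=\beta=0$ reads
$$
\bar T_0(x)B_\gamma(u)=\omega(ux)\,B_\gamma(u)\bar T_0(x)-\big(1-q\,\omega(ux)\big)\sum_{\alpha\ge1}\bar T_\alpha(x)\,T_{\alpha\gamma}(u).\tag{3.5}
$$
Move $\bar T_0(x)$ through $B_{\gamma_1}(w_1)\cdots B_{\gamma_n}(w_n)$ with this relation. Choosing the first term at every step, and using (2.4), gives the stated eigenvalue.

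Every other contribution is a function holomorphic at $p$ times a vector
$$
B_{\gamma_1}(w_1)\cdots B_{\gamma_{i-1}}(w_{i-1})\,\bar T_\alpha(x)\,T_{\alpha\gamma_i}(w_i)\,B_{\gamma_{i+1}}(w_{i+1})\cdots B_{\gamma_n}(w_n)|\varnothing\rangle
$$
with $\alpha\ge1$. Apply Lemma 2 to the last $n-i+1$ operators. Each resulting vector omits one of $w_i,\dots,w_n$, so the residue vanishes as in (i). ∎

Eigenvectors of this kind, obtained by placing spectral parameters at the inhomogeneities, are familiar from the theory of factorizing twists [12].

**Theorem 1.** *If $|\mu|\le n$, then at every node $p$,*
$$
\operatorname{res}_pF^\gamma_\mu=Z_n(p)\prod_{i\le j}\omega(p_ip_j)\ \operatorname{res}_pf^\gamma_\mu.\tag{3.6}
$$

*Proof.* Since $U$ is admissible, the prefactor in (3.3), the functions $Z_{\alpha,\beta}$ and the operators $\bar T_{\alpha_i}(w_i)$ are holomorphic at $p$. By Lemma 3(i), only $\beta=0$ contributes to the residue. Hence
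$$
\operatorname{res}_pF^\gamma_\mu=\prod_{i<j}\frac1{\omega(p_ip_j)}\sum_\alpha Z_{\alpha,0}(p)\,\langle\mu|\bar T_{\alpha_1}(p_1)\cdots\bar T_{\alpha_n}(p_n)|p,\gamma\rangle .
$$
The vector $|p,\gamma\rangle$ already has $n$ particles, and each nonzero $\alpha_i$ adds one more. As $|\mu|\le n$, only $\alpha=0$ remains. By Lemma 3(ii), this term is
$$
Z_n(p)\prod_{i,j}\omega(p_ip_j)\,\langle\mu|p,\gamma\rangle .
$$
Finally, $\langle\mu|p,\gamma\rangle=\operatorname{res}_pf^\gamma_\mu$. ∎

## 4. Orthogonality on the full line

The result of this section is a version of the identities in [1,2,4,5]. We prove it directly, with the contours and normalization that we need.

Let $|\mu|=n$. We collect the $f^\gamma_\mu(w)$ into a vector $f_\mu(w)\in(\mathbb C^r)^{\otimes n}$, with respect to the basis $e_{\gamma_1}\otimes\dots\otimes e_{\gamma_n}$.

### 4.1. Removing the last particle

With $\beta=\beta'=0$, equation (3.1) becomes
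$$
B_{\gamma'}(v)B_\gamma(u)=\sum_{\delta,\delta'\ge1}B_\delta(u)B_{\delta'}(v)\,R_{v/u}(\delta',\delta;\gamma',\gamma).
$$
Write $\hat w_i$ for $w$ with $w_i$ omitted. Applying the last relation $i-1$ times gives
$$
f_\mu(w_1,\dots,w_n)=X_i(w)\,f_\mu(w_i,\hat w_i).\tag{4.1}
$$
Here $X_i$ is the matrix that describes line $i$ crossing lines $1,\dots,i-1$ in turn, as the second line, with parameters $w_j/w_i$ and all colours nonzero.

We have $X_1=1$. Each $X_i$ is generically invertible, being a permutation matrix when all the $w_j$ are equal. By (2.1), the matrix
$$
P_i(w)=X_i(w)\prod_{j<i}(w_i-qw_j)\tag{4.2}
$$
has polynomial entries, of degree at most $i-1$ in $w_i$.

**Lemma 4.** *Let $\mu=[\kappa,d]$ and $m=\kappa_1$. Let $\mu'$ be $\mu$ with the particle in column $m$ erased. Then*
$$
f_\mu(w)=\sum_{i=1}^n\varphi_m(w_i)\prod_{j\ne i}\frac{w_i-qw_j}{w_i-w_j}\ X_i(w)\big(e_{d_1}\otimes f_{\mu'}(\hat w_i)\big).\tag{4.3}
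$$

*Proof.* We may take $N=m$. For generic $w$, consider $f_\mu$ as a rational function of $y=y_m$. It has at most simple poles, at $y=1/w_i$.

All normalized weights in column $m$ stay bounded as $y\to\infty$. At some vertex of this column the vertical colour changes from a particle to a hole, and that vertex has weight $(1-q)/(1-w_iy)$. So $f_\mu$ vanishes at $y=\infty$, and it is the sum of its polar parts.

The pole at $y=1/w_n$ can only come from the top vertex of column $m$. Its top edge is empty. It is singular only when a particle arrives from below and turns right, with weight $(1-q)/(1-w_ny)$. In that case the top row is empty in the columns $k<m$, so its total weight is $\varphi_m(w_n)$.

The other $n-1$ rows, restricted to the columns $k<m$, give $f_{\mu'}(\hat w_n)$. Column $m$ enters with colour $d_1$ and crosses these rows. At $y=1/w_n$, these crossings give $X_n(w)$ times the normalizing factor
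$$
\prod_{j<n}\frac1{\omega(w_j/w_n)}=\prod_{j<n}\frac{w_n-qw_j}{w_n-w_j}.
$$
Thus the polar part at $y=1/w_n$ is the term $i=n$ of (4.3).

Multiply by $X_n^{-1}$ and use (4.1). After renaming the variables, this shows that the polar part at $y=1/w_1$ is the term $i=1$. Applying (4.1) once more gives the polar part at each $y=1/w_i$. ∎

### 4.2. The integral

Set
$$
H_\nu(w)=\prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}\ \prod_{i=1}^n\psi_{\nu_i}(w_i).
$$
For admissible $U$, this function is holomorphic near $\overline U^{\,n}$ and vanishes on the diagonals.

**Proposition 2.** *For $\mu=[\kappa,d]$ with $n$ particles,*
$$
\oint H_\nu\,f_\mu=(-1)^n\,\delta_{\kappa\nu}\ e_{d_1}\otimes\dots\otimes e_{d_n}.\tag{4.4}
$$

*Proof.* The integral is continuous in the $y_k$, so we may assume them distinct. We use induction on $n$, the case $n=0$ being trivial. Let $m=\kappa_1$. The poles of $f_\mu$ in each variable lie at $1/y_k$ with $k\le m$, and $\psi_l$ vanishes at $1/y_k$ for all $k<l$.

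*Case $\nu_1>m$.* The integrand is holomorphic in $w_1\in U$, so the integral is zero.

*Case $\nu_1=m$.* The only pole in $w_1\in U$ is at $1/y_m$. It comes from the term $i=1$ of (4.3). In that term, the factors $(w_1-qw_j)/(w_1-w_j)$ cancel the corresponding factors of $H_\nu$. The remaining dependence on $w_1$ is
$$
\psi_m(w_1)\varphi_m(w_1)=\frac{(1-q)\,y_m}{(1-qw_1y_m)(1-w_1y_m)},
$$
whose residue at $1/y_m$ is $-1$. The integral is therefore $-e_{d_1}\otimes\oint H_{(\nu_2,\dots,\nu_n)}f_{\mu'}$, and the induction hypothesis applies.

*Case $\nu_1<m$.* We show that each term of (4.3) integrates to zero. Let $\hat\nu_i$ be $\nu$ with $\nu_i$ omitted. By (4.2), the $i$-th term multiplied by $H_\nu$ is
$$
(-1)^{i-1}\,\frac{\psi_{\nu_i}(w_i)\,\varphi_m(w_i)}{\prod_{j<i}(w_j-qw_i)}\ H_{\hat\nu_i}(\hat w_i)\,P_i(w)\big(e_{d_1}\otimes f_{\mu'}(\hat w_i)\big).
$$
Keep $u=w_i$ on $\mathcal C$, and integrate the other variables by (3.4). The nodes that contribute have $w_j=1/y_{k_j}$, with distinct indices satisfying $\nu_j\le k_j<m$. In particular,
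$$
\nu_i<k_j<m\qquad\text{for }j<i.\tag{4.5}
$$
For each such node, the remaining integrand has components of the form
$$
\frac{Q(u)}{\prod_{j<i}(1-quy_{k_j})}\cdot\frac{1}{(1-uy_{\nu_i})(1-uy_m)}\prod_{\nu_i<k<m}\frac{1-quy_k}{1-uy_k},
$$
where $Q$ is a polynomial of degree at most $i-1$.

By (4.5), and because the $k_j$ are distinct, the first denominator divides the numerator of the last product. So all the poles of this rational function lie in $U$. It is also $O(u^{-2})$ at infinity. Its integral over $\mathcal C$ is therefore zero. ∎

## 5. Orthogonality in the half-space

Define the kernel
$$
K_\nu(w)=\frac{(-1)^n}{Z_n(w)}\ \prod_{i\le j}\frac{1-qw_iw_j}{1-w_iw_j}\ \prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}\ \prod_{i=1}^n\psi_{\nu_i}(w_i).\tag{5.1}
$$
It is a scalar, and depends on the boundary only through $Z_n$.

**Theorem 2.** *Take any number of colours and any boundary weights. Let $U$ be admissible, and suppose that $Z_n$ has no zero on $\overline U^{\,n}$. Then for all $\nu=(\nu_1>\dots>\nu_n)$, all $\gamma\in\{1,\dots,r\}^n$ and all $\mu$ with $|\mu|\le n$,*
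$$
\oint K_\nu(w)\,F^\gamma_\mu(w)=\delta_{\mu,[\nu,\gamma]}.\tag{5.2}
$$

*Proof.* By continuity we may assume that the $y_k$ are distinct. The kernel $K_\nu$ is holomorphic near $\overline U^{\,n}$ and vanishes on the diagonals. Apply (3.4), then Theorem 1, then (3.4) again:
$$
\oint K_\nu F^\gamma_\mu=\sum_pK_\nu(p)\operatorname{res}_pF^\gamma_\mu
=(-1)^n\sum_pH_\nu(p)\operatorname{res}_pf^\gamma_\mu=(-1)^n\oint H_\nu f^\gamma_\mu .
$$
If $|\mu|<n$, then $f^\gamma_\mu=0$. If $|\mu|=n$, Proposition 2 gives the result. ∎

When the boundary does not absorb, the kernel factorizes and the restriction on $\mu$ disappears.

**Theorem 3.** *Let the boundary be non-absorbing, let $U$ be admissible, and suppose that $k_{00}$ has no zero on $\overline U$. Then $Z_n(w)=\prod_ik_{00}(w_i)$, and (5.2) holds for every configuration $\mu$. In particular, the conjecture (2.7) is true.*

*Proof.* A particle created inside the triangle cannot be destroyed, and all outgoing edges are empty. So only the empty configuration contributes to $Z_n$.

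The only terms of $\mathcal B_\gamma$ that add two particles are those with $\alpha\ge1$ and $\beta=0$, and these are absent. Hence $F^\gamma_\mu(w_1,\dots,w_n)=0$ when $|\mu|>n$. Together with Theorem 2, this proves (5.2) for all $\mu$.

For the weights (2.2) with $c\to\infty$, equation (2.3) gives
$$
-\frac1{k_{00}(u)}=\frac{a-u}{u(1-au)}.
$$
With this substitution, (5.1) is exactly the kernel of (2.7). ∎

The two theorems show that the half-space wave functions are complete.

**Corollary.** *Suppose that $U$ is admissible and that $Z_n$ has no zero on $\overline U^{\,n}$ for all $n\le N$. Then the functions $\mu\mapsto F^\gamma_\mu(w)$, as $n$, $\gamma$ and $w$ vary, span all functions on $\{0,\dots,r\}^N$. If the boundary is non-absorbing, every function $g$ on this set satisfies*
$$
g([\nu,\gamma])=\oint K_\nu(w)\sum_\mu g(\mu)\,F^\gamma_\mu(w).\tag{5.3}
$$

*Proof.* Formula (5.3) follows from Theorem 3. For a general boundary, Theorem 2 gives (5.3) whenever $g$ vanishes on configurations with more than $n$ particles.

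Suppose that $g\ne0$ and that $\sum_\mu g(\mu)F^\gamma_\mu$ vanishes identically for all $n$ and $\gamma$. Choose $[\nu,\gamma]$ in the support of $g$ with as many particles as possible. Then (5.3) gives $g([\nu,\gamma])=0$, a contradiction. So no nonzero linear form annihilates all the functions in question. ∎

## 6. Conclusion

We have proved the conjecture of [8], and shown that the same scalar kernel works for any number of colours. The reflection equation was not used. In [8] it makes the $F_\kappa$ symmetric and leads to the Cauchy identity, but orthogonality needs only the bulk exchange relations.

For the general two-parameter boundary (2.2), the product $\prod_i k_{00}(w_i)$ is replaced by the triangular partition function $Z_n$. This function has a Pfaffian expression [8,13], which generalizes one of Kuperberg [14]. For example,
$$
Z_2=\big(1-h(w_1)\big)\big(1-h(w_2)\big)-\frac{h(w_1)h(w_2)}{ac}\,\frac{(1-q)\,w_1w_2}{1-qw_1w_2}.
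$$

With absorption, the condition $|\mu|\le n$ in Theorem 2 cannot be dropped, as the appendix shows. The pairing (5.2) is then unitriangular with respect to the number of particles. It can be inverted recursively, but we do not give a closed formula for the inverse.

## Appendix A. One spectral parameter

Take $r=1$ and $n=1$, and write configurations as sets. Equations (2.4) and (3.5) give $F_\varnothing(u)=k_{01}(u)$ and
$$
F_{\{m\}}(u)=k_{00}(u)\,\omega(u^2)\,\varphi_m(u)
+\left(k_{11}(u)-\frac{(1-q)\,k_{00}(u)}{1-qu^2}\right)\frac{(1-q)u}{y_m-qu}\prod_{k<m}q\,\omega(u/y_k).
$$
The second term is the reflected wave, and is holomorphic in $U$. The first term is the full-line wave $\varphi_m$ multiplied by $Z_1(u)\,\omega(u^2)$, in agreement with Theorem 1.

For a two-particle configuration, $F_\kappa(u)=k_{10}(u)\langle\kappa|\bar T_1(u)B_1(u)|\varnothing\rangle$. Take $\kappa=\{2,1\}$ and $\nu=(2)$. Only the pole at $u=1/y_2$ contributes, and
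$$
\oint K_{(2)}\,F_{\{2,1\}}=\frac{k_{10}(1/y_2)}{k_{00}(1/y_2)}\ \frac{1-q}{y_1y_2-q}.
$$
For the weights (2.2), this is generically nonzero at finite $c$, and tends to zero as $c\to\infty$.
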